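\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=32truemm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P_k^1}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[$F$-rationality and multiplicity of graded rings]{A short proof of the $F$-rationality of two-dimensional graded rational singularities in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata proved that a two-dimensional graded ring with a rational singularity is $F$-rational once the characteristic $p$ is large compared with the multiplicity $e$. We give a short proof by counting socle elements in local cohomology. A finer count shows that $p>\max\{5,2e\}$ suffices. This recovers the optimal bounds for multiplicities $3$ and $4$ without classifying the rings.
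\end{abstract}

\maketitle

\section{Introduction}

$F$-rationality is the counterpart, in tight closure theory, of the notion of a rational singularity. In \cite{Sm}, Smith proved that excellent $F$-rational local rings are pseudo-rational. In the other direction, a rational singularity of characteristic zero becomes $F$-rational modulo all large primes. This is due to Fedder \cite{Fe} for two-dimensional graded rings; see Hara \cite{H} for the general case. In a fixed characteristic a rational singularity may fail to be $F$-rational, so one would like to know which invariants control the bad primes.

In \cite{HW}, Hara and Watanabe found a numerical test for the $F$-rationality of a two-dimensional graded rational singularity. In \cite{Sh}, Shibata used it to show that the multiplicity alone bounds the bad primes.

\begin{thm}[{\cite[Theorem 1.3]{Sh}}]\label{main}
For each positive integer $m$ there is an integer $p(m)$ with the following property. Over any algebraically closed field of characteristic $p\ge p(m)$, every two-dimensional graded ring of multiplicity $m$ with a rational singularity is $F$-rational.
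\end{thm}

The proof in \cite{Sh}, which is the only one we know of, starts from a sequence of counterexamples. It controls their dual graphs through the fundamental cycle, passes to limits of Hirzebruch--Jung continued fractions, and compares the test of Hara and Watanabe with its limit. It gives no value for $p(m)$.

In this paper, we prove Theorem \ref{main} directly. If $R$ has a rational singularity but is not $F$-rational, we show that
\[
R_1=R_2=\dots=R_{p-1}=0.
\]
Since $H^2_\m(R)$ lives in negative degrees, its components of degrees $-1,\dots,-(p-1)$ then lie in the socle. Many of them are nonzero, while the dimension of the socle is less than $e(R)$. The argument uses neither dual graphs nor the test of \cite{HW}, and it quotes no result of \cite{Sh}.

Counting the same socle more carefully gives a sharp bound.

\begin{thm}\label{sharp}
A two-dimensional graded ring $R$ with a rational singularity is $F$-rational whenever $p>\max\{5,\,2e(R)\}$.
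\end{thm}

For every odd prime $p$, an example of Shibata has $p=2e(R)-1$ and is not $F$-rational. Thus we recover the optimal conditions $p\ge7$ for $e(R)=3$ and $p\ge11$ for $e(R)=4$, which were obtained in \cite[Theorem 1.4]{Sh} by listing all the rings with these multiplicities.

Section 2 collects the standard facts that we use. In Section 3, we prove the vanishing of $R_1,\dots,R_{p-1}$. In Section 4, we deduce Theorem \ref{main}. Section 5, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{sharp} and a verification of the example.

\begin{conventions}
We work over an algebraically closed field $k$ of characteristic $p>0$. A graded ring is a finitely generated $k$-algebra $R=\bigoplus_{n\ge0}R_n$ with $R_0=k$. We rescale the grading so that $\gcd\{n\mid R_n\ne0\}=1$. We write $\m=\bigoplus_{n>0}R_n$, and $e(R)$ is the multiplicity of $R_\m$. The symbol $[\ \cdot\ ]$ denotes rounding down, for numbers and for $\mathbb Q$-divisors.
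\end{conventions}

\section{Preliminaries}

In this section, we recall how rationality, $F$-rationality and multiplicity are reflected in local cohomology. Throughout, $R$ is a two-dimensional normal graded ring, and
\[
H=\bigoplus_{n\in\mathbb Z}H_n:=H^2_\m(R).
\]
Such a ring is Cohen--Macaulay, and it is regular away from $\m$.

\subsection{Rational and $F$-rational singularities}

The ring $R$ has a \emph{rational singularity} if $H^1(Y,\cO_Y)=0$ for a resolution $Y\to\operatorname{Spec}R$. It is \emph{$F$-rational} if all parameter ideals of its local rings are tightly closed; regular rings have this property. We use these notions through the following theorem.

\begin{thm}\label{criteria}
\leavevmode
\begin{enumerate}
\item {\rm(\cite[Korollary 3.10]{Fl}, \cite[Theorem 2.2]{W2})} $R$ has a rational singularity if and only if $H_n=0$ for all $n\ge0$.
\item {\rm(\cite[Theorem 2.8]{FW}, \cite[Theorem 7.12]{HH})} $R$ is $F$-rational if and only if $H_n=0$ for all $n\ge0$ and Frobenius acts injectively on $H$.
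\end{enumerate}
\end{thm}

We also need the well-known comparison of type and multiplicity.

\begin{lem}\label{type}
If $R$ is not regular, then $\dim_k(0:_H\m)\le e(R)-1$.
\end{lem}

\begin{proof}
As $k$ is infinite, $\m R_\m$ has a reduction $Q$ generated by a system of parameters. Since $R_\m$ is Cohen--Macaulay, $A=R_\m/Q$ has length $e(R)$, and the socles of $A$ and $H$ are both isomorphic to $\operatorname{Ext}^2_{R_\m}(k,R_\m)$ (see \cite[Sections 1.2, 3.5, 4.6, 4.7]{BH}). The ring $A$ is not a field, so its socle is a proper ideal.
\end{proof}

\subsection{The Pinkham--Demazure presentation}

\begin{thm}[{\cite[Theorem 5.1]{P}, \cite[3.5]{D}, \cite[Section 2]{W1}}]\label{PD}
There is a $\mathbb Q$-divisor $D$ of positive degree on the smooth projective curve $C=\operatorname{Proj}R$ such that
\[
R\cong R(C,D):=\bigoplus_{n\ge0}H^0(C,\cO_C([nD]))t^n,
\qquad
H\cong\bigoplus_{n\in\mathbb Z}H^1(C,\cO_C([nD]))t^n.
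\]
Conversely, every such pair $(C,D)$ comes from a two-dimensional normal graded ring.
\end{thm}

The second isomorphism comes from identifying $\operatorname{Spec}R\setminus\{\m\}$ with the relative spectrum of $\bigoplus_{n\in\mathbb Z}\cO_C([nD])t^n$. Hence the Frobenius map $H_n\to H_{pn}$ raises \v Cech cocycles to the $p$-th power. By Theorem \ref{criteria}(1), $R$ has a rational singularity exactly when $C=\PP$ and
\begin{equation}\label{rat}
\deg[nD]\ge-1\qquad\text{for all } n>0.
\end{equation}

For $D=\sum_Pa_PP$ on $\PP$, we let $P_1,\dots,P_r$ be the points with $a_P\notin\mathbb Z$, and we let $d_i\ge2$ be the denominator of $a_{P_i}$ in lowest terms. For $j>0$ we put
\[
\nu(j)=\sharp\{i\mid d_i\text{ does not divide }j\},\qquad h_j=\dim_kH_{-j}.
\]
The divisor $[-jD]$ has degree $-\deg[jD]-\nu(j)$, which is negative, so $h_j=\deg[jD]+\nu(j)-1$. When \eqref{rat} holds, we have $\dim_kR_j=\deg[jD]+1$, and therefore
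\begin{equation}\label{RR}
h_j=\dim_kR_j+\nu(j)-2.
\end{equation}

\section{Non-$F$-rational rings $R(\PP,D)$}

In this section, $R=R(\PP,D)$ has a rational singularity and is not $F$-rational. We show that $R$ has no nonzero elements of small positive degree.

The first step attaches an exact differential to a class killed by Frobenius. This construction is due to Tango \cite{T}, and here it replaces the test of \cite{HW}.

\begin{lem}\label{form}
There are a positive multiple $N$ of $p$ and integers $b_P$ $(P\in\PP)$, almost all equal to $1$, such that
\[
b_P\ge Na_P,\qquad p\nmid b_P,\qquad \sum_P(b_P-1)=-2.
\]
\end{lem}

\begin{proof}
By Theorem \ref{criteria}, Frobenius kills a nonzero class in $H_{-n}$ for some $n>0$. Put $N=pn$. Represent the class by a \v Cech cocycle $f\in k(\PP)$ for the standard affine cover $U_0\cup U_1$. Then $f^p=g_0-g_1$, where $\ord_Pg_i\ge Na_P$ for all $P\in U_i$. Put $\eta=dg_0=dg_1$.

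If $\eta=0$, then $g_i=f_i^p$ with $\ord_Pf_i\ge na_P$ on $U_i$, and $f=f_0-f_1$ is a coboundary. So $\eta\ne0$, and we set $b_P=\ord_P\eta+1$. For $P\in U_i$, this is the least exponent prime to $p$ occurring in a Laurent expansion of $g_i$ at $P$, which gives the first two conditions. The third holds because $\deg\operatorname{div}(\eta)=-2$.
\end{proof}

\begin{prop}\label{gap}
We have $r\ge3$, and $R_j=0$ for $0<j<p$.
\end{prop}

\begin{proof}
If $a_P\in\mathbb Z$, then $Na_P$ is a multiple of $p$ and $b_P$ is not, so $b_P-1\ge Na_P$. At the other $r$ points, $b_P-1\ge Na_P-1$. Summing gives $-2\ge N\deg D-r>-r$, so $r\ge3$.

Let $0<j<p$. At every point $P$,
\[
[ja_P]+[(N-j)a_P]\le Na_P\le b_P.
\]
If both inequalities were equalities, then $ja_P$ would be an integer and $p$ would divide $N\cdot ja_P=jb_P$, which is impossible. So the left side is at most $b_P-1$. Summing gives
\[
\deg[jD]+\deg[(N-j)D]\le-2.
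\]
By \eqref{rat}, both terms equal $-1$. Hence $R_j=0$.
\end{proof}

\section{$F$-rationality in large characteristic}

In this section, we turn Proposition \ref{gap} into a lower bound for the multiplicity.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R$ has a rational singularity and multiplicity $m$, and is not $F$-rational. Write $R=R(\PP,D)$, and let $l$ be the least positive integer with $R_l\ne0$. By Proposition \ref{gap}, $l\ge p$ and $r\ge3$. For $0<j\le l$ we have $\m H_{-j}\subset\bigoplus_{n\ge0}H_n=0$. Thus Lemma \ref{type} gives
\begin{equation}\label{socle}
h_1+h_2+\dots+h_l\le e(R)-1.
\end{equation}
If $q$ is a prime different from $d_1,d_2,d_3$, then $\nu(q)\ge3$, and so $h_q\ge1$ by \eqref{RR}. By \eqref{socle}, there are therefore at most $(m-1)+3$ primes less than $p$. Hence we can take $p(m)$ to be the $(m+4)$-th prime.
\end{proof}

\section{The sharp bound}

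In this section, we use all the terms of \eqref{socle} to prove Theorem \ref{sharp}, and then check that the bound is attained. We need one more consequence of Lemma \ref{form}.

\begin{lem}[{\cite[Theorem 1.2]{Sh}}]\label{denominator}
If $R(\PP,D)$ has a rational singularity and is not $F$-rational, then $p$ divides some $d_i$.
\end{lem}

\begin{proof}
Otherwise $Na_P$ is a multiple of $p$ whenever it is an integer. Then $Na_P<b_P$, and so $[Na_P]\le b_P-1$, for all $P$. Summing gives $\deg[ND]\le-2$, contrary to \eqref{rat}.
\end{proof}

\begin{rem}
Shibata's proof of this lemma also rests on the inequality $\deg[ND]\ge-1$. The new step in Proposition \ref{gap} is to split $N$ as $j+(N-j)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $p\ge7$ and that $R=R(\PP,D)$ has a rational singularity but is not $F$-rational. As in Section 4, we have $r\ge3$ and $l\ge p$. By \eqref{socle}, the inequality $p\le2e(R)-1$ will follow from
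\begin{equation}\label{goal}
h_1+\dots+h_l\ge\frac{p-1}{2}.
\end{equation}
By Lemma \ref{denominator}, we may assume that $p\mid d_1$.

If $r\ge4$, let $1\le j\le p-2$. Then $d_1$ divides neither $j$ nor $j+1$, and every other $d_i$ divides at most one of them. Hence $\nu(j)+\nu(j+1)\ge r+1\ge5$, and $h_j+h_{j+1}\ge1$ by \eqref{RR}. Summing over odd $j$ gives \eqref{goal}.

Now let $r=3$, and put $u=d_2$ and $v=d_3$, where $u\le v$. For $0<j<p$ we have $0\le h_j=\nu(j)-2$. It follows that
\begin{equation}\label{sum}
\operatorname{lcm}(u,v)\ge p,\qquad
S:=\sum_{j=1}^{p-1}h_j=p-1-\left[\frac{p-1}{u}\right]-\left[\frac{p-1}{v}\right].
\end{equation}
If $v\ge p$ or $\frac1u+\frac1v\le\frac12$, then $S\ge\frac{p-1}2$. Two cases remain.

\medskip
\noindent{\bf Case 1.} Suppose that $u=3$ and $v\le5$. By \eqref{sum}, the pair $(v,p)$ is one of
\[
(4,7),\quad(4,11),\quad(5,7),\quad(5,11),\quad(5,13).
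\]
The corresponding values of $S$ are $3,5,3,5,6$, each equal to $\frac{p-1}2$.

\medskip
\noindent{\bf Case 2.} Suppose that $u=2$ and $v<p$. By \eqref{sum}, $v$ is odd and $2v\ge p$. Hence $v\ge5$ and $S=\frac{p-3}2$. Since $l\ge p$, it is enough to show that $h_l\ge1$.

We claim that $l\le v+3$. The argument is in the spirit of Graham's proof \cite{G} of Uspensky's theorem on Beatty sequences. Let $\alpha,\beta\in(0,1)$ be the fractional parts of $a_{P_1},a_{P_3}$. Since $\deg[D]=-1$, we have $\deg[jD]=-j+[j\alpha]+[j/2]+[j\beta]$. This equals $-1$ for $0<j<l$, that is,
\[
[j\alpha]+[j\beta]=\left[\frac{j-1}2\right]\qquad(0<j<l).
\]
Say that a number $\gamma$ \emph{jumps} at $j$ if $[j\gamma]>[(j-1)\gamma]$. For $2\le j<l$, neither $\alpha$ nor $\beta$ jumps at $j$ if $j$ is even, and exactly one of them does if $j$ is odd.

Assume that $l>v+3$. As $v\beta\in\mathbb Z$, the number $\beta$ jumps at $v$. So $\alpha$ jumps at none of $v-1,v,v+1$, which forces $3\alpha<1$. Then $\alpha$ does not jump at $3$, so $\beta$ does. As $v\beta\in\mathbb Z$, it also jumps at the even number $v+3$. This contradiction proves the claim.

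We now have $v<p\le l\le v+3$ with $v$ and $p$ odd. So $p=v+2$ and $l\in\{p,p+1\}$. Since $v\ge5$, it does not divide $l$. Also $2\nmid p$ and $d_1\nmid p+1$. Hence $\nu(l)\ge2$, and \eqref{RR} gives $h_l\ge\dim_kR_l\ge1$.
\end{proof}

The following ring is that of \cite[Example 4.6]{Sh}. We compute its multiplicity without a resolution.

\begin{ex}\label{example}
Let $p$ be odd, let $P_1,P_2,P_3\in\PP$ be distinct, and put
\[
D=\frac12P_1+\frac1pP_2-\frac{p+1}{2p}P_3,\qquad\deg D=\frac1{2p}.
\]
Then $R=R(\PP,D)$ has a rational singularity, is not $F$-rational, and has $e(R)=\frac{p+1}2$.

Indeed, let $n>0$ and $q=[n/p]$. Then $\deg[nD]$ is obtained by rounding down
\[
\left[\frac n2\right]-\frac n2+q-\frac n{2p}>-\frac12+q-\frac{q+1}2\ge-1,
\]
so \eqref{rat} holds. Since $\deg[-D]=-2$ and $\deg[-pD]=-1$, we have $H_{-1}\ne0$ and $H_{-p}=0$. So Frobenius is not injective on $H$, and $R$ is not $F$-rational. The denominators are $2,p,p$, so $h_j\ge1$ for odd $j<p$. Thus \eqref{socle} gives $e(R)\ge\frac{p+1}2$.

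For the reverse inequality, note that $\deg[pD]=\deg[(p+1)D]=0$. Choose nonzero elements $x=ft^p$ and $y=gt^{p+1}$ of $R$. The divisors $\operatorname{div}(f)+pD$ and $\operatorname{div}(g)+(p+1)D$ are the fractional parts of $pD$ and $(p+1)D$. Their supports $\{P_1\}$ and $\{P_2,P_3\}$ are disjoint, so $x,y$ is a system of parameters, and hence a regular sequence. As $\dim_kR_n=n\deg D+O(1)$, we obtain
\[
e(R)\le\dim_kR/(x,y)=\lim_{s\to1^-}(1-s^p)(1-s^{p+1})\sum_{n\ge0}(\dim_kR_n)s^n=\frac{p(p+1)}{2p}=\frac{p+1}2.
\]
\end{ex}

\begin{rem}
Let $m\ge3$ and let $p$ be odd. By Theorem \ref{sharp} and Example \ref{example}, all two-dimensional graded rational singularities over $k$ of multiplicity at most $m$ are $F$-rational if and only if $p>2m$. The examples with $p=5$ and $p=7$ have multiplicities exactly $3$ and $4$, so the conditions $p\ge7$ and $p\ge11$ for these multiplicities cannot be weakened.
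\end{rem}

\begin{thebibliography}{HW}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[D]{D} M. Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem[Fe]{Fe} R. Fedder, \emph{A Frobenius characterization of rational singularity in $2$-dimensional graded rings}, Trans. Amer. Math. Soc. 340 (1993), 655--668.

\bibitem[FW]{FW} R. Fedder and K.-i. Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, Commutative algebra (Berkeley, 1987), Springer, 1989, 227--245.

\bibitem[Fl]{Fl} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981), 35--44.

\bibitem[G]{G} R. L. Graham, \emph{On a theorem of Uspensky}, Amer. Math. Monthly 70 (1963), 407--409.

\bibitem[H]{H} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

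\bibitem[HW]{HW} N. Hara and K.-i. Watanabe, \emph{The injectivity of Frobenius acting on cohomology and local cohomology modules}, Manuscripta Math. 90 (1996), 301--315.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure of parameter ideals and splitting in module-finite extensions}, J. Algebraic Geom. 3 (1994), 599--670.

\bibitem[P]{P} H. Pinkham, \emph{Normal surface singularities with $\mathbb C^*$ action}, Math. Ann. 227 (1977), 183--193.

\bibitem[Sh]{Sh} K. Shibata, \emph{$F$-rationality of two-dimensional graded rings with a rational singularity}, arXiv:2012.11090.

\bibitem[Sm]{Sm} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997), 159--180.

\bibitem[T]{T} H. Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. 48 (1972), 73--89.

\bibitem[W1]{W1} K.-i. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.

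\bibitem[W2]{W2} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. 84, Dekker, 1983, 339--351.

\end{thebibliography}

\end{document}
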